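\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\title{Bounded solutions of the archetypal equation\\ without uniform continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the `archetypal' equation $y(x)=\EE\{y(\alpha(x-\beta))\}$ ($x\in\RR$), where $\alpha,\beta$ are random and $\PP(|\alpha|\ne1)>0$. Bogachev, Derfel and Molchanov proved that if $K=\EE\{\ln|\alpha|\}\le0$ then its bounded \emph{uniformly} continuous solutions are constant. In the critical case $K=0$ we remove uniform continuity, with no assumption on $\beta$. Unless the maps $x\mapsto\alpha(x-\beta)$ have a common fixed point, even bounded measurable solutions are constant almost everywhere. For $K<0$ the analogous statement is false. Bounded continuous solutions are constant if $\limsup_{t\to\infty}t\,\PP(\ln|\beta|>t)<|K|$, and we construct counterexamples at and above this threshold. For $K>0$, under the usual logarithmic moment conditions and with $\alpha$ of either sign, we find all bounded measurable solutions. Non-constant bounded continuous ones exist (in the absence of a common fixed point) if and only if the support of $\alpha$ generates a non-dense subgroup of $\RR\setminus\{0\}$.

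\medskip\noindent
\emph{Keywords}: functional equation with rescaling; Liouville theorem; harmonic function; martingale; affine group; $q$-adic integers

\medskip\noindent
\emph{MSC}: Primary 39B05; Secondary 34K06, 60G42, 60J05, 60J50.
\end{abstract}

\section{Introduction}

\subsection{The archetypal equation}

Let $(\alpha,\beta)$ be a random pair with distribution $\mu$ on $\RR^2$. Following Bogachev, Derfel \& Molchanov \cite{BDM}, we call
\begin{equation}\label{eq:AE}
y(x)=\EE\{y(\alpha(x-\beta))\},\qquad x\in\RR,
\end{equation}
the \emph{archetypal equation} (AE). Its special cases include the Choquet--Deny equation, the equations for distribution functions of self-similar measures, and the balanced pantograph equation. Constants always solve \eqref{eq:AE}. A \emph{Liouville theorem} states that there are no other bounded continuous (b.c.)\ solutions.

Throughout the paper we assume that
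\begin{equation}\label{eq:standing}
\PP(\alpha\ne0)=1,\qquad \PP(|\alpha|\ne1)>0;
\end{equation}
the excluded cases are treated in \cite[\S2]{BDM}. The coefficients are said to be \emph{in resonance} if there is $c\in\RR$ with $\alpha(c-\beta)=c$ almost surely (a.s.). The equation is \emph{subcritical}, \emph{critical} or \emph{supercritical} according as $K:=\EE\{\ln|\alpha|\}$ is negative, zero or positive. Much of the existing theory relies on the moment conditions
\begin{equation}\label{eq:log}
\EE\bigl|\ln|\alpha|\bigr|<\infty,\qquad \EE\{\ln\max(|\beta|,1)\}<\infty.
\end{equation}

\subsection{Earlier results; historical remarks}\label{sec:history}

\subsubsection{Functional equations.}
The role of $K$ was discovered by Derfel \cite{Der}; see \cite{BDM2} for his results in the following form. Assume \eqref{eq:log}. If $K<0$ then the Liouville theorem holds. If $K>0$ then the series
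\begin{equation}\label{eq:Ups}
\Upsilon:=\sum_{n=1}^\infty\frac{\beta_n}{\alpha_1\cdots\alpha_{n-1}},
\end{equation}
built from independent copies $(\alpha_n,\beta_n)$ of $(\alpha,\beta)$, converges a.s. In the absence of resonance its distribution function $F_\Upsilon$ is continuous (Grintsevichyus \cite{Gr}), and it solves \eqref{eq:AE} if $\alpha>0$. Solutions with limits at $\pm\infty$ are classified in \cite{BDM2}. It is also pointed out there that the work of Kato \& McLeod \cite{KM} gives oscillating solutions of a pantograph equation. The existence of non-constant b.c.-solutions when $K>0$ and $\PP(\alpha<0)>0$ is left open in \cite{BDM2}.

The critical case was first treated for pantograph equations \cite{BDMO}. The main theorem of \cite{BDM} (Theorems 1.2 and 3.1 there) states that \emph{if $K\le0$ then every bounded uniformly continuous solution is constant}, whatever the distribution of $\beta$. The same paper shows that uniform continuity is automatic if $\beta$ has a conditional density given $\alpha$. It also dispenses with this hypothesis when $K=0$, $\mu$ has finite support and the values of $\alpha$ are integer powers of one number $q>1$.

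\subsubsection{Random walks on the affine group.}
More can be extracted from boundary theory. If $y$ solves \eqref{eq:AE}, then $g\mapsto y(g^{-1}(0))$ is harmonic for the right random walk on the affine group whose steps are the inverses of the maps $x\mapsto\alpha_n(x-\beta_n)$. Suppose that $\alpha>0$, that \eqref{eq:log} holds and that the steps topologically generate the group. By results of Raugi, the Poisson boundary is then trivial if $K=0$ and is the real line if $K>0$; see the summary in \cite[\S1.5]{Bro}, which refers to \cite[\S4.5 and Theorem~5.7]{Bab}. Under these assumptions, Theorems \ref{th:A} and \ref{th:B}(b) below should therefore be regarded as known. Under stronger moment conditions, the critical case can also be approached through the recurrence and local contraction properties found by Babillot, Bougerol \& \'Elie \cite{BBE}.

\subsection{Main results}

By an \emph{a.e.-solution} we mean a bounded Borel function satisfying \eqref{eq:AE} almost everywhere (a.e.)\ with respect to Lebesgue measure. A continuous a.e.-solution is a b.c.-solution, since both sides of \eqref{eq:AE} are then continuous.

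Our first result settles the critical case. It requires neither uniform continuity of $y$ nor any moment or regularity condition on $\beta$.

\begin{theorem}\label{th:A}
If $K=0$ then every b.c.-solution of \eqref{eq:AE} is constant. If, in addition, $\alpha,\beta$ are not in resonance, then every a.e.-solution is constant a.e.
\end{theorem}

In fact $K$ need not exist: it is enough that the random walk with steps $\ln|\alpha_n|$ be recurrent (Theorem~\ref{th:rec}).

In the supercritical case the answer depends on the closed subgroup $G$ of the multiplicative group $\RR^*=\RR\setminus\{0\}$ generated by the support of $\alpha$. This subgroup is $\RR^*$, or $(0,\infty)$, or discrete. Let $\mathcal H_G$ be the space of bounded Borel functions $H$ on $\RR$ such that, for each $a\in G$, we have $H(at)=H(t)$ for a.e.\ $t$.

\begin{theorem}\label{th:B}
Suppose that $K>0$, conditions \eqref{eq:log} hold, and $\alpha,\beta$ are not in resonance. Then the a.e.-solutions of \eqref{eq:AE} are, up to null sets, exactly the functions
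\begin{equation}\label{eq:rep}
y(x)=\EE\{H(x-\Upsilon)\},\qquad H\in\mathcal H_G.
\end{equation}
Moreover:
\begin{itemize}
\item[\rm(a)] if $G=\RR^*$ then every b.c.-solution is constant;
\item[\rm(b)] if $G=(0,\infty)$ then the b.c.-solutions are the functions $c_0+c_1F_\Upsilon$ $(c_0,c_1\in\RR)$;
\item[\rm(c)] if $G$ is discrete then the space of b.c.-solutions is infinite-dimensional.
\end{itemize}
\end{theorem}

Parts (a) and (c) answer the existence question of \cite{BDM2}. The representation \eqref{eq:rep} needs only the convergence of the series \eqref{eq:Ups} (Theorem~\ref{th:rep}).

The theorem of \cite{BDM} covers all $K\le0$, so Theorem \ref{th:A} suggests that uniform continuity might be superfluous in this whole range. This is false, and we find the exact tail constant at which it fails.

\begin{theorem}\label{th:C}
Let $-\infty<K<0$.
\begin{itemize}
\item[\rm(a)] If $\EE\{\ln|\alpha|\}=K$ and $\limsup_{t\to\infty}t\,\PP(\ln|\beta|>t)<|K|$, then every b.c.-solution of \eqref{eq:AE} is constant.
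\item[\rm(b)] For every $s\in[|K|,\infty)$ there is a pair $(\alpha,\beta)$ with $0<\alpha\le1$,
\[
\EE\{\ln\alpha\}=K,\qquad \lim_{t\to\infty}t\,\PP(\ln|\beta|>t)=s,
\]
for which \eqref{eq:AE} has a non-constant b.c.-solution.
\end{itemize}
\end{theorem}

\begin{remark}
The threshold $|K|$ tends to zero as $K\uparrow0$, yet at $K=0$ the tail of $\beta$ may be arbitrary.
\end{remark}

\begin{remark}
Part (a) is a short consequence of a known recurrence criterion (see \S\ref{sec:below}), so the substance of Theorem \ref{th:C} is part (b). Heavy tails alone do not produce solutions (Remark~\ref{rm:uniform}), and the counterexamples rely on the arithmetic structure of $\beta$.
\end{remark}

\subsection{The method: martingale limits as functions of the starting point}

We identify $(a,b)$ with the map $x\mapsto a(x-b)$, so that $\mu$ is a measure on invertible affine maps. Let $g_n$ be the map corresponding to $(\alpha_n,\beta_n)$. We work on the product space of sequences $\omega=(g_1,g_2,\dots)$, with the shift $\theta$ and the $\sigma$-algebras $\mathcal F_n$ generated by $g_1,\dots,g_n$. The associated Markov chain started at $x$ is
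\begin{equation}\label{eq:X}
X_n(x):=g_n\circ\dots\circ g_1(x)=A_n\Bigl(x-\sum_{k=1}^n\frac{\beta_k}{A_{k-1}}\Bigr),\qquad A_n:=\alpha_1\cdots\alpha_n,
\end{equation}
with $X_0(x)=x$ and $A_0=1$. For an a.e.-solution $y$, define the bounded, jointly measurable function
\[
Y(x)=Y(x,\omega):=\limsup_{n\to\infty}y(X_n(x)).
\]

\begin{lemma}\label{lm:mart}
For a.e.\ $x$, the sequence $y(X_n(x))$ is a bounded martingale, it converges to $Y(x)$ a.s., and $y(x)=\EE\{Y(x)\}$. If $y$ is a b.c.-solution, this holds for every $x$.
\end{lemma}

\begin{proof}
Let $E$ be the null set where \eqref{eq:AE} fails; it is empty for a b.c.-solution. Each $X_n$ is an invertible affine map, so $X_n^{-1}(E)$ is null. By Fubini's theorem, for a.e.\ $x$ we have $\PP(X_n(x)\in E)=0$ for all $n\ge0$. For such $x$, equation \eqref{eq:AE} gives the martingale property, and the martingale convergence theorem gives the rest.
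\end{proof}

In \cite{BDM} this martingale is stopped when $|A_n|$ is small. Two trajectories are then close to each other, but at an uncontrolled location, which is why uniform continuity is needed. We study instead the random function $x\mapsto Y(x)$. In the critical case we show that it has arbitrarily small periods, using the times when $|A_n|$ is \emph{large}. The only continuity involved is that of translations in $L^2_\loc(\RR)$.

\subsubsection*{Layout.}
Theorems \ref{th:A}, \ref{th:B} and \ref{th:C} are proved in \S\ref{sec:crit}, \S\ref{sec:super} and \S\ref{sec:sub}, respectively. The proofs are independent of one another. The Appendix contains a direct proof of the recurrence lemma used in \S\ref{sec:below}.

\section{The critical case}\label{sec:crit}

\subsection{Interchanging two steps}

The first lemma says that two extra steps do not affect the limit $Y$. Its proof uses square summability of martingale increments, a standard device of boundary theory due to Raugi (see e.g.\ \cite{GR}).

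\begin{lemma}\label{lm:two}
Let $y$ be an a.e.-solution. For $\mu\otimes\mu$-almost every pair $(g,h)$, a.s.
\begin{equation}\label{eq:two}
y\circ h\circ g\circ X_n\to Y\quad\text{in }L^2_\loc(\RR)\qquad(n\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
Put $M_n:=y\circ X_n$ and let $\rho$ be the standard normal distribution. By Lemma~\ref{lm:mart}, Fubini's theorem and dominated convergence, a.s.\ $M_n\to Y$ in $L^2(\rho)$. Also, for a.e.\ $x$,
\[
\sum_{n\ge0}\EE\{(M_{n+2}(x)-M_n(x))^2\}
=\sum_{n\ge0}\bigl(\EE\{M_{n+2}(x)^2\}-\EE\{M_n(x)^2\}\bigr)\le2\sup y^2.
\]
Integrate this with respect to $\rho$. Since $(g_{n+1},g_{n+2})$ has distribution $\mu\otimes\mu$ and is independent of $X_n$, we obtain
\[
\iint\EE\Bigl\{\sum_{n\ge0}\|y\circ h\circ g\circ X_n-M_n\|^2_{L^2(\rho)}\Bigr\}\,\mu(\rd g)\,\mu(\rd h)<\infty.
\]
Hence for almost every $(g,h)$ the terms of the series tend to zero a.s. Convergence in $L^2(\rho)$ implies convergence in $L^2_\loc(\RR)$, so \eqref{eq:two} follows.
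\end{proof}

\begin{lemma}\label{lm:comm}
If $\alpha,\beta$ are not in resonance, then the set of pairs $(g,h)$ with $g\circ h\ne h\circ g$ has positive $\mu\otimes\mu$-measure.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{eq:standing} and Fubini's theorem, some map $g$ with slope different from $1$ commutes with $\mu$-almost every $h$. Let $c$ be the unique fixed point of $g$. Then $g(h(c))=h(g(c))=h(c)$, so $h(c)=c$ for almost every $h$. This is resonance.
\end{proof}

\subsection{Liouville theorem subject to recurrence}

The random walk $S_n:=\ln|A_n|$ is \emph{recurrent} if $\liminf_{n\to\infty}|S_n|=0$ a.s. We use two classical facts due to Chung \& Fuchs \cite{CF}. First, a random walk on $\RR$ whose steps have zero mean is recurrent. Second, for a recurrent walk, each point of the closed additive group generated by the support of the step is a.s.\ a subsequential limit of $(S_n)$. By the first fact, Theorem \ref{th:A} is contained in the following result.

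\begin{theorem}\label{th:rec}
Suppose that $(S_n)$ is recurrent. Then every b.c.-solution of \eqref{eq:AE} is constant. If $\alpha,\beta$ are not in resonance, then every a.e.-solution is constant a.e.
\end{theorem}

\begin{proof}
By \eqref{eq:standing} and the second fact, there is $r>0$ such that a.s.
\begin{equation}\label{eq:limpts}
\re^{kr}\text{ is a subsequential limit of }(|A_n|)\text{ for every }k\in\ZZ.
\end{equation}

Assume first that there is no resonance, and let $y$ be an a.e.-solution. The measure $\mu\otimes\mu$ is symmetric. Hence Lemmas \ref{lm:two} and \ref{lm:comm} provide non-commuting maps $g,h$ such that \eqref{eq:two} holds a.s.\ for both $(g,h)$ and $(h,g)$. The maps $g\circ h$ and $h\circ g$ are distinct and have the same slope, so there is $d\ne0$ with
\[
g\circ h(x)=h\circ g(x+d),\qquad x\in\RR.
\]
Set $Y_n:=y\circ h\circ g\circ X_n$. Since $X_n(x)+d=X_n(x+d/A_n)$, we have $y\circ g\circ h\circ X_n=Y_n(\,\cdot+d/A_n)$. Therefore, a.s.
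\begin{equation}\label{eq:both}
Y_n\to Y\quad\text{and}\quad Y_n(\,\cdot+d/A_n)\to Y\qquad\text{in }L^2_\loc(\RR).
\end{equation}

Fix $\omega$ satisfying \eqref{eq:limpts} and \eqref{eq:both}, and let $k\in\NN$. Along some subsequence, $p_n:=d/A_n$ converges to a number $p$ with $|p|=|d|\,\re^{-kr}$. For a bounded interval $I$,
\[
\|Y_n(\,\cdot+p_n)-Y(\,\cdot+p)\|_{L^2(I)}\le\|Y_n-Y\|_{L^2(I+p_n)}+\|Y(\,\cdot+p_n)-Y(\,\cdot+p)\|_{L^2(I)}.
\]
Along the subsequence, the first term on the right tends to zero because the intervals $I+p_n$ stay in a bounded set. The second does so by continuity of translations. Comparing with \eqref{eq:both}, we get $Y(\,\cdot+p)=Y$ a.e.

The set of all $p$ with this property is a closed subgroup of $\RR$. It contains arbitrarily small non-zero numbers, so it is $\RR$. Thus, a.s., $Y(x)=C:=\int_0^1Y(u)\,\rd u$ for a.e.\ $x$. By Fubini's theorem and Lemma \ref{lm:mart}, $y(x)=\EE\{C\}$ for a.e.\ $x$. If $y$ is continuous, this holds for all $x$.

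It remains to consider a b.c.-solution in the resonance case (which is also covered by \cite[\S2.3]{BDM}). Here $X_n(x)=c+A_n(x-c)$, and $\liminf|A_n|=0$ a.s.\ by \eqref{eq:limpts}. Hence the a.s.\ limit of $y(X_n(x))$ is $y(c)$, and Lemma \ref{lm:mart} gives $y(x)=y(c)$.
\end{proof}

\begin{remark}
Neither qualification in the second assertion can be removed. If $\beta\equiv0$ and $\alpha>0$, then $\operatorname{sgn}x$ is a solution. If $\alpha,\beta$ take only rational values, then the indicator of the rationals is a solution.
\end{remark}

\section{The supercritical case}\label{sec:super}

\subsection{Representation of bounded solutions}

Measuring the starting point from $\Upsilon$ eliminates the shifts and leaves a problem on the abelian group $\RR^*$. There we can apply the classical proof of the Choquet--Deny theorem by martingales and the Hewitt--Savage law (cf.\ \cite{SZ}).

\begin{theorem}\label{th:rep}
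Suppose that the series \eqref{eq:Ups} converges a.s. If functions equal a.e.\ are identified, then \eqref{eq:rep} defines a linear bijection from $\mathcal H_G$ onto the space of a.e.-solutions of \eqref{eq:AE}.
\end{theorem}

\begin{proof}
By Fubini's theorem, changing $H$ on a null set changes \eqref{eq:rep} only on a null set. We restrict $\omega$ to the shift-invariant event on which the series converges. By \eqref{eq:X},
\begin{equation}\label{eq:conj}
X_n(\Upsilon+t)=\Upsilon\circ\theta^n+A_nt,\qquad t\in\RR.
\end{equation}

\emph{Formula \eqref{eq:rep} gives solutions.} The variable $\Upsilon\circ\theta$ is a copy of $\Upsilon$ independent of $g_1$. Using \eqref{eq:conj} with $n=1$ and $t=x-\Upsilon$, we get
\[
\EE\{y(g_1(x))\}=\EE\{H(g_1(x)-\Upsilon\circ\theta)\}=\EE\{H(\alpha_1(x-\Upsilon))\}.
\]
Since $\alpha_1\in G$ a.s., Fubini's theorem shows that this equals $y(x)$ for a.e.\ $x$.

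\emph{Injectivity.} By \eqref{eq:standing} there are $a_k\in G$ with $|a_k|\to\infty$. For a.e.\ $x$ we have $y(a_kx)=\EE\{H(x-\Upsilon/a_k)\}$. The right-hand side tends to $H$ in $L^1_\loc(\RR)$, by continuity of translations and dominated convergence. So $y$ determines $H$.

\emph{Surjectivity.} Let $y$ be an a.e.-solution, and put
\[
\Phi(t,\omega):=Y(\Upsilon(\omega)+t,\omega),\qquad H(t):=\EE\{\Phi(t,\cdot)\}.
\]
By its definition, $Y$ satisfies $Y(x,\omega)=Y(X_n(x),\theta^n\omega)$ identically. Hence \eqref{eq:conj} gives $\Phi(t,\omega)=\Phi(A_nt,\theta^n\omega)$. It follows that, for each $t$,
\begin{equation}\label{eq:cond}
\EE\{\Phi(t,\cdot)\,|\,\mathcal F_n\}=H(A_nt)\quad\text{a.s.}
\end{equation}
By L\'evy's upward theorem, $\Phi(t,\cdot)=\limsup_nH(A_nt)$ a.s. The right-hand side is unchanged by finite permutations of $(g_n)$, so it is a.s.\ constant by the Hewitt--Savage zero--one law. Thus, for each $t$, we have $\Phi(t,\cdot)=H(t)$ a.s., and then \eqref{eq:cond} gives $H(\alpha_1t)=H(t)$ a.s.

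Apply Fubini's theorem to these two identities. The second shows that the set
\[
\{a\in\RR^*\colon H(at)=H(t)\text{ for a.e.\ }t\}
\]
contains $\alpha_1$ a.s. This set is a subgroup, and it is closed by continuity of dilations in $L^1_\loc(\RR)$. Hence it contains $G$, that is, $H\in\mathcal H_G$. The first identity shows that, a.s., $Y(x)=H(x-\Upsilon)$ for a.e.\ $x$. By Fubini's theorem and Lemma \ref{lm:mart}, \eqref{eq:rep} holds a.e.
\end{proof}

\subsection{Continuous solutions}

\begin{proof}[Proof of Theorem \ref{th:B}]
As recalled in \S\ref{sec:history}, under the hypotheses of the theorem the series $\Upsilon$ converges a.s.\ and its distribution has no atoms \cite{Gr} (see also \cite[Lemma~3.1]{BDM2}). So Theorem \ref{th:rep} applies.

If $G=\RR^*$, then $\mathcal H_G$ consists of the a.e.\ constant functions, which gives (a). If $G=(0,\infty)$, then $\mathcal H_G$ is spanned, up to null sets, by $1$ and $\one_{[0,\infty)}$. These correspond to the continuous functions $1$ and $F_\Upsilon$, which gives (b).

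If $G$ is discrete, then $\{|a|\colon a\in G\}=\{q^k\colon k\in\ZZ\}$ for some $q>1$. For any continuous $1$-periodic function $\varphi$, the function $H(t)=\varphi(\log_q|t|)$, with $H(0):=0$, belongs to $\mathcal H_G$ and is continuous away from $0$. Since $\Upsilon$ has no atoms, \eqref{eq:rep} is continuous by dominated convergence. The injectivity in Theorem \ref{th:rep} now gives (c).
\end{proof}

\begin{remark}
If $\Upsilon$ has a density, then all the functions \eqref{eq:rep} are continuous, so \eqref{eq:rep} is the general b.c.-solution. This is the case for balanced pantograph equations, where $\beta=\gamma+\xi$ with $\xi$ absolutely continuous and independent of $(\alpha,\gamma)$ \cite[\S3.3]{BDM}. When $G$ is discrete and the distribution of $\Upsilon$ is singular, we do not characterize the $H$ for which \eqref{eq:rep} has a continuous version.
\end{remark}

\begin{example}
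Derfel asked (see \cite{Sud}) whether the equation
\[
y(x)=\tfrac12\,y(x-1)+\tfrac12\,y(-2x)
\]
has a non-constant b.c.-solution. Here $K=\frac12\ln2$, there is no resonance, and $G$ is generated by $-2$. Hence $y(x)=\EE\{\cos(2\pi\log_2|x-\Upsilon|)\}$ is such a solution. By contrast, every b.c.-solution of $y(x)=\frac12\,y(3x-1)+\frac12\,y(-2x)$ is constant, since in that case $G=\RR^*$.
\end{example}

\begin{remark}\label{rm:uniform}
The moment condition on $\beta$ cannot be dropped from Theorem \ref{th:B}. Let $K$ be any finite number and $\beta=RU$, where $\alpha,R,U$ are independent, $U$ is uniform on $[0,1]$, $R\ge1$ and $\EE\{\ln R\}=\infty$. Then $\inf_k|A_{k-1}|/R_k=0$ a.s., by the law of large numbers and the Borel--Cantelli lemma. By \eqref{eq:X}, conditionally on all $\alpha_k,R_k$, the distributions of $X_n(x)$ and $X_n(0)$ are within total variation distance $|x|\min_{k\le n}|A_{k-1}|/R_k$. Hence every b.c.-solution is constant, whatever the group $G$.
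\end{remark}

\section{The subcritical case}\label{sec:sub}

\subsection{Liouville theorem below the threshold}\label{sec:below}

For non-negative coefficients, the next lemma is due to Alsmeyer, Buraczewski \& Iksanov \cite[Theorem 3.1]{ABI}, who extended results of Kellerer and of Zeevi \& Glynn. A short proof covering both signs is given in the Appendix.

\begin{lemma}\label{lm:rec}
Under the hypotheses of Theorem \textup{\ref{th:C}(a)}, $\liminf_{n\to\infty}|X_n(0)|<\infty$ a.s.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:C}(a)]
Let $y$ be a b.c.-solution and $x\in\RR$. Since $K<0$, we have $X_n(x)-X_n(0)=A_nx\to0$ a.s. By Lemma \ref{lm:rec}, $X_n(x)$ and $X_n(0)$ converge to a common finite limit along a random subsequence. As $y$ is continuous, the convergent sequences $y(X_n(x))$ and $y(X_n(0))$ have the same limit a.s. Lemma \ref{lm:mart} gives $y(x)=y(0)$.
\end{proof}

\subsection{Solutions built from a $q$-adic series}

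Fix an integer $q\ge2$ and a random integer $\xi\ge0$. Consider the AE with $\alpha\equiv1/q$ and $\beta=-\xi$,
\begin{equation}\label{eq:q}
y(x)=\EE\Bigl\{y\Bigl(\frac{x+\xi}{q}\Bigr)\Bigr\}.
\end{equation}
Let $\ZZ_q\supset\ZZ$ be the ring of $q$-adic integers $z=\sum_{j\ge0}z_jq^j$, with digits $z_j\in\{0,\dots,q-1\}$. Let $\sigma z:=\sum_{j\ge0}z_{j+1}q^j$ be the shift of digits. With independent copies $\xi_0,\xi_1,\dots$ of $\xi$, put
\[
Z:=\sum_{i\ge0}q^i\xi_i\in\ZZ_q.
\]

Brofferio \cite{Bro} used the solenoid $[0,1)\times\ZZ_q$ to represent harmonic functions on the group of maps $x\mapsto q^kx+b$. To obtain a solution on the line, we sum a function on the solenoid over all rescalings. The following condition makes the sum bounded and continuous.

\begin{proposition}\label{pr:V}
Suppose that there is a Borel function $V\colon\ZZ_q\to[0,\infty]$ such that, a.s.,
\begin{equation}\label{eq:V}
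V(k+Z)<\infty\ \text{ for all }k\in\ZZ,\qquad \lim_{n\to\infty}V(\sigma^nZ)=\infty.
\end{equation}
Then \eqref{eq:q} has a non-constant b.c.-solution.
\end{proposition}

\begin{proof}
Choose $R$ with $\PP(V(Z)\le R)>\frac12$, and integers $1\le n_1<n_2<\cdots$ such that $\PP(\inf_{n\ge n_j}V(\sigma^nZ)\le R+j)<2^{-j-1}$. The Borel set
\[
W:=\{z\colon V(z)\le R,\ \ V(\sigma^nz)>R+j\ \text{ for all }j\ge1,\ n\ge n_j\}
\]
satisfies $\PP(Z\in W)>0$, and
\begin{equation}\label{eq:wander}
z\in W,\ \ n\ge n_1\quad\Longrightarrow\quad\sigma^nz\notin W.
\end{equation}

Let $\Sigma:=[0,1)\times\ZZ_q$. Define a bijection $T\colon\Sigma\to\Sigma$ and a map $\pi\colon\RR\times\ZZ_q\to\Sigma$ by
\[
T(u,z):=\Bigl(\frac{u+z_0}{q},\,\sigma z\Bigr),\qquad \pi(x,z):=(x-\lfloor x\rfloor,\ \lfloor x\rfloor+z).
\]
They satisfy
\begin{equation}\label{eq:Tpi}
T\pi(x,k+qz)=\pi\Bigl(\frac{x+k}{q},\,z\Bigr),\qquad k\in\ZZ.
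\end{equation}
Indeed, if $\lfloor x\rfloor+k=qm+d$ with $m\in\ZZ$ and $0\le d<q$, then both sides are equal to $((x-\lfloor x\rfloor+d)/q,\ m+z)$.

Let $\varphi\colon[0,1]\to[0,1]$ be a continuous function with $\varphi(0)=\varphi(1)=0$, to be chosen later. Set
\[
f(u,z):=\varphi(u)\one_W(z),\qquad F:=\sum_{n\in\ZZ}f\circ T^n,\qquad y(x):=\EE\{F(\pi(x,Z))\}.
\]
By \eqref{eq:wander}, each orbit of $T$ visits $[0,1)\times W$ at most $n_1$ times. Hence $0\le F\le n_1$, and $y$ is bounded.

\emph{The function $y$ solves \eqref{eq:q}.} Write $Z=\xi_0+qZ'$, where $Z'$ is a copy of $Z$ independent of $\xi_0$. Since $F\circ T=F$, identity \eqref{eq:Tpi} gives $F(\pi(x,Z))=F(\pi((x+\xi_0)/q,Z'))$. Taking expectations yields \eqref{eq:q}.

\emph{The function $y$ is continuous.} For each $z$, the function $x\mapsto f(\pi(x,z))$ is continuous, because $\varphi$ vanishes at $0$ and $1$. By \eqref{eq:Tpi},
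\[
T\pi(x,z)=\pi\bigl((x+z_0)/q,\sigma z\bigr),\qquad T^{-1}\pi(x,z)=\pi(qx,qz).
\]
Consequently, each term $f(T^n\pi(x,z))$, $n\in\ZZ$, is continuous in $x$.

Now fix $z$ such that $V(k+z)<\infty$ for all $k\in\ZZ$. We claim that on each interval $[k,k+1)$ all but finitely many of these terms vanish identically. If $n\ge0$ and $f(T^n\pi(x,z))\ne0$ for some $x$ in this interval, then $\sigma^n(k+z)\in W$. By \eqref{eq:wander}, this holds for at most $n_1$ values of $n$. If $n>0$ and $f(T^{-n}\pi(x,z))\ne0$ for some such $x$, then $k+z=\sigma^nz'$ for some $z'\in W$. This forces $n<n_j$, where $j\ge1$ is any integer with $V(k+z)\le R+j$. The claim follows. Thus $x\mapsto F(\pi(x,Z))$ is a.s.\ continuous, and $y$ is continuous by dominated convergence.

\emph{Choice of $\varphi$.} The formula
\[
\lambda(B):=\sum_{n\in\ZZ}\PP\bigl(T^n(0,Z)\in B\times W\bigr)
\]
defines a measure on $[0,1)$ of mass at most $n_1$, which does not depend on $\varphi$. We have $y(0)=\int\varphi\,\rd\lambda$. Take $x_0\in(0,1)$ that is not an atom of $\lambda$. Choose $\varphi$ with $\varphi(x_0)=1$ and with support so small that $\int\varphi\,\rd\lambda<\PP(Z\in W)$. Keeping only the term $n=0$ of $F$, we get $y(x_0)\ge\PP(Z\in W)>y(0)$.
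\end{proof}

\subsection{Construction of the random shift}

We take $\xi$ to be a short block of random digits placed at a high position $L$, the length of the block being about $L^{1/3}$. In $Z$, a block of this length never starts below position $L$. In $\sigma^nZ$ some blocks do, and $V$ will detect them. The general idea of rare large steps that leave a recognizable trace is familiar from the construction of non-Liouville measures on countable groups \cite{FHTV}.

\subsubsection{Definitions.}
Fix $c\ge1$ and put
\[
\psi(l):=\frac cl\Bigl(1+\frac1{\sqrt{\ln l}}\Bigr),\qquad \ell(l):=\lfloor l^{1/3}\rfloor.
\]
Let $L$ take values in $\{0\}\cup\{l_0,l_0+1,\dots\}$, with $\PP(L\ge l)=\psi(l)$ for integers $l\ge l_0$. We choose $l_0$ so large that $\psi(l_0)<1$ and
\begin{equation}\label{eq:small}
\EE\{\ell(L)^2\}\le\tfrac1{20}.
\end{equation}
This is possible because $\psi(l)=O(1/l)$. Given $L$, let $U$ be uniform on $\{0,1,\dots,q^{\ell(L)}-1\}$, and set
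\[
\xi:=q^LU.
\]
We have $L\le\log_q\xi<L+L^{1/3}$ unless $U=0$, an event of conditional probability $q^{-\ell(L)}$. Therefore
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}t\,\PP(\ln\xi>t)=c\ln q.
\end{equation}

In the rest of this section, intervals are intervals of integers. Write $\xi_i=q^{L_i}U_i$ with independent copies $(L_i,U_i)$ of $(L,U)$. The non-zero digits of $q^i\xi_i$ lie in the \emph{block}
\[
I_i:=[\,i+L_i,\ i+L_i+\ell(L_i)).
\]
For $m\ge1$, put $w_m:=\lfloor m^{3/10}\rfloor$ and define two \emph{windows}
\[
J_m:=[m,m+w_m),\qquad J'_m:=J_m+\ell(m)+2w_m.
\]
The distance between them is chosen so that
\begin{equation}\label{eq:gap}
\text{no block meets both $J_m$ and $J'_m$.}
\end{equation}
Indeed, if $I_i$ meets $J_m$, then $L_i\le i+L_i<m+w_m$. So $\ell(L_i)\le\ell(m+w_m)\le\ell(m)+w_m$, and $I_i$ ends before $J'_m$ begins.

Call a window \emph{full} for $z\in\ZZ_q$ if at least one third of the digits of $z$ in that window are non-zero. Define
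\[
V(z):=\sup\{m\ge1\colon J_m\text{ and }J'_m\text{ are both full for }z\},\qquad\sup\emptyset:=0.
\]

\subsubsection{Verification of condition \eqref{eq:V}.}
We use the following consequence of Bennett's inequality \cite[Theorem 2.9]{BLM}. If finitely many independent variables $\zeta_i\in[0,b]$ satisfy $\sum_i\EE\{\zeta_i^2\}\le v$, then
\begin{equation}\label{eq:Bennett}
\PP\Bigl(\sum\nolimits_i(\zeta_i-\EE\{\zeta_i\})\ge u\Bigr)\le\Bigl(\frac{\re v}{bu}\Bigr)^{u/b},\qquad u>0.
\end{equation}

\begin{lemma}\label{lm:finite}
$V(Z)<\infty$ a.s.
\end{lemma}

\begin{proof}
We first deal with carries. Let $N(k)$ be the number of non-zero base-$q$ digits of an integer $k\ge0$. Adding $dq^j$ to $k$, where $0<d<q$, increases $N$ by at most one. Indeed, if the $j$th digit of $k$ is zero there is no carry, and otherwise a new non-zero digit can appear only where the carry stops. Hence $N(k+k')\le N(k)+N(k')$.

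For an interval $J=[a,a+w)$ with $a\ge1$, write
\[
q^i\xi_i\equiv e_i+q^ae_i'\pmod{q^{a+w}},\qquad 0\le e_i<q^a,\quad 0\le e_i'<q^w.
\]
Here $e_i=0$ for $i\ge a$, so the carry $\kappa:=\lfloor q^{-a}\sum_ie_i\rfloor$ is less than $a$. The digits of $Z$ in $J$ are the lowest $w$ digits of the finite sum $\kappa+\sum_ie_i'$. By subadditivity of $N$, the number of non-zero ones among them is at most
\begin{equation}\label{eq:count}
1+\log_2a+\sum\nolimits_i\ell(L_i)\,\one_{\{I_i\cap J\ne\emptyset\}}.
\end{equation}
For a given $l$, there are at most $w+\ell(l)$ indices $i$ for which $[i+l,i+l+\ell(l))$ meets $J$. Thus, for any function $\chi\ge0$,
\begin{equation}\label{eq:mean}
\sum\nolimits_i\EE\{\chi(L_i)\one_{\{I_i\cap J\ne\emptyset\}}\}\le\EE\{(w+\ell(L))\,\chi(L)\}.
\end{equation}

Now let $J$ be $J_m$ or $J'_m$, and $w=w_m$. Call a block \emph{long} if its length exceeds $w/40$, and \emph{short} otherwise. Put $\zeta_i:=\ell(L_i)$ if $I_i$ is short and meets $J$, and $\zeta_i:=0$ otherwise. These variables are independent and integer-valued, and they vanish for $i\ge a+w$. By \eqref{eq:small} and \eqref{eq:mean},
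\[
\sum\nolimits_i\EE\{\zeta_i\}\le\sum\nolimits_i\EE\{\zeta_i^2\}\le2w\,\EE\{\ell(L)^2\}\le w/10.
\]
Inequality \eqref{eq:Bennett} with $b=w/40$ and $u=v=w/10$ gives
\[
\PP\Bigl(\sum\nolimits_i\zeta_i\ge w/5\Bigr)\le(40\,\re/w)^4.
\]
Since $\PP(\ell(L)\ge j)=O(j^{-3})$, inequality \eqref{eq:mean} also gives
\[
\sum\nolimits_i\PP(I_i\text{ is long and meets }J)=O(w^{-2}).
\]
By \eqref{eq:gap} and the independence of distinct blocks, the probability that each of $J_m,J'_m$ meets a long block is therefore $O(w^{-4})$.

For large $m$, the bound \eqref{eq:count} shows that a window $J$ which meets no long block and has $\sum_i\zeta_i<w/5$ is not full. Consequently,
\[
\PP(J_m\text{ and }J'_m\text{ are both full for }Z)=O(w_m^{-4})=O(m^{-6/5}).
\]
The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{lemma}\label{lm:infinite}
Almost surely, $V(\sigma^nZ)\ge(\ln n)^4$ for all large $n$.
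\end{lemma}

\begin{proof}
Put $m^*:=(\ell(m)+3w_m)^3$. Then $m\le m^*\le m+O(m^{29/30})$. Since $\psi'(l)=O(l^{-2})$, we have $\psi(m^*)=\psi(m)+O(m^{-31/30})$.

Call an index $i\ge0$ a \emph{witness} for $n$ if the number $m:=i+L_i-n$ satisfies
\[
m\ge(\ln n)^4,\qquad m^*\le L_i\le n.
\]
In that case $I_i$ starts at $n+m$ and has length at least $\ell(m)+3w_m$. So it contains both $n+J_m$ and $n+J'_m$.

Each pair of integers $(m,l)$ with $m\ge(\ln n)^4$ and $m^*\le l\le n$ corresponds to exactly one index $i=n+m-l\ge0$. Hence, for large $n$,
\begin{align*}
\sum_i\PP(i\text{ is a witness for }n)
&=\sum_{m\ge(\ln n)^4}\PP(m^*\le L\le n)
\ge\sum_{(\ln n)^4\le m\le n}\bigl(\psi(m^*)-\psi(n)\bigr)\\
&=c\ln n+2c\sqrt{\ln n}+O(\ln\ln n)\ \ge\ \ln n+\sqrt{\ln n}.
\end{align*}
These events are independent for different $i$. So the probability that $n$ has no witness is at most $n^{-1}\re^{-\sqrt{\ln n}}$.

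Condition on the sequence $(L_j)$ and suppose that $n$ has a witness. Let $i$ be the smallest one, with the corresponding $m$. Write $Z=Z^\circ+q^{i+L_i}U_i$, where $Z^\circ$ is conditionally independent of $U_i$. The digits of $Z$ in $I_i$ are those of the residue of $\sigma^{i+L_i}Z^\circ+U_i$ modulo $q^{\ell(L_i)}$. This residue is uniformly distributed. Hence these digits are independent, and each is non-zero with probability at least $\frac12$. By Hoeffding's inequality, each of $J_m,J_m'$ fails to be full for $\sigma^nZ$ with conditional probability at most $\re^{-w_m/18}$. Since $w_m\ge(\ln n)^{6/5}-1$, we obtain for large $n$
\[
\PP\bigl(V(\sigma^nZ)<(\ln n)^4\bigr)\le n^{-1}\re^{-\sqrt{\ln n}}+2\exp\Bigl(-\frac{(\ln n)^{6/5}-1}{18}\Bigr).
\]
The right-hand side is summable, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}(b)]
If the digits of $Z$ were eventually all equal to $q-1$, we would have $V(Z)=\infty$. If they were eventually all zero, we would have $V(\sigma^nZ)=0$ for large $n$. So Lemmas \ref{lm:finite} and \ref{lm:infinite} imply that $Z\notin\ZZ$ a.s. Adding $\pm1$ to an element of $\ZZ_q\setminus\ZZ$ changes only finitely many digits, and such a change preserves the finiteness of $V$. Thus \eqref{eq:V} holds. By Proposition \ref{pr:V}, equation \eqref{eq:q} has a non-constant b.c.-solution for every $q\ge2$ and $c\ge1$.

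Given $K$ and $s$, take $c:=s/|K|$ and an integer $q$ with $p:=|K|/\ln q\le1$. Let $\mu$ be the mixture of the distribution of $(1/q,-\xi)$, with weight $p$, and the point mass at $(1,0)$, with weight $1-p$. Then \eqref{eq:AE} is equivalent to \eqref{eq:q}, and $\EE\{\ln\alpha\}=-p\ln q=K$. By \eqref{eq:tail}, $t\,\PP(\ln|\beta|>t)\to pc\ln q=s$.
\end{proof}

\appendix
\section{Appendix: direct proof of Lemma \ref{lm:rec}}

Put $b:=\ln|\beta|\in[-\infty,\infty)$. By hypothesis we can choose $s'>\limsup_{t\to\infty}t\,\PP(b>t)$ and $M>0$ such that $\eta:=\max(\ln|\alpha|,-M)$ satisfies $s'+\EE\{\eta\}<0$. Consider the function $f(x):=\ln\max(\ln|x|,1)\ge0$.

Let $u:=\ln|x|\ge M+1$ and $v:=\ln(|x|+|\beta|)$. Then $u\le v\le\max(u,b)+\re^{-|u-b|}$ and $v+\eta\ge1$. By concavity of the logarithm,
\[
f(\alpha(x-\beta))\le\ln(v+\eta)\le\ln v+\frac\eta v\le\ln\max(u,b)+\frac{\re^{-|u-b|}}{u}+\frac\eta v.
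\]
For large $u$,
\[
\EE\{\ln\max(u,b)\}-\ln u=\int_u^\infty\PP(b>t)\,\frac{\rd t}{t}\le\frac{s'}{u},
\]
and therefore
\[
u\,\bigl(\EE\{f(\alpha(x-\beta))\}-f(x)\bigr)\le s'+\EE\{\re^{-|u-b|}\}+\EE\{\eta u/v\}.
\]
By dominated convergence, the right-hand side tends to $s'+\EE\{\eta\}<0$ as $u\to\infty$. Hence there is $R$ such that $\EE\{f(X_1(x))\}\le f(x)$ whenever $|x|>R$.

For any starting point $x$, let $\tau:=\inf\{n\ge0\colon|X_n(x)|\le R\}$. Then $f(X_{\min(n,\tau)}(x))$ is a non-negative supermartingale, so it is a.s.\ bounded. Thus the event $\{\tau=\infty,\ |X_n(x)|\to\infty\}$ has probability zero. If $|X_n(0)|\to\infty$, then the chain stays outside $[-R,R]$ from some time $m$ onwards. Applying the Markov property at each fixed $m$, we conclude that $\PP(|X_n(0)|\to\infty)=0$. \qed

\end{document}
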